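\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\DC}{DC}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Counting triangulations of the double circle by tossing coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The double circle is the conjectured minimizer of the number of triangulations among planar point sets of a given size. We give a short elementary proof of the asymptotic formula for its number of triangulations, which Bouvel, Féray, Goaoc and Koechlin derived by the kernel method. Touchard's identity expresses this number as an average of normalized Catalan numbers over independent coin tosses. The formula, constant included, then follows from the concentration of the number of heads.
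\end{abstract}

\section{Introduction}

A \emph{triangulation} of a finite planar point set $\mathcal P$ is a maximal set of pairwise non-crossing segments with endpoints in $\mathcal P$. We write $\T(\mathcal P)$ for the set of these triangulations. For $n$ points in convex position, their number is the Catalan number $C_{n-2}$, where
\begin{equation}\label{eq:catalan}
C_m=\frac1{m+1}\binom{2m}{m}\sim\frac{4^m}{\sqrt\pi\,m^{3/2}}.
\end{equation}
This note concerns a configuration with far fewer triangulations. Take a strictly convex polygon $\p_1\cdots\p_k$, with $k\ge3$ and indices modulo $k$, and let $\q_i$ be obtained by moving the midpoint of $\p_i\p_{i+1}$ slightly inside the polygon. These $2k$ points form the \emph{double circle} $\DC_k$.

Our purpose is to deduce the asymptotics of $|\T(\DC_k)|$ directly from~\eqref{eq:catalan}.
\begin{itemize}
\item We write $|\T(\DC_k)|$ as an expectation over $2k-3$ coin tosses (Proposition~\ref{prop:coins}).
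\item We derive from this the estimate of Bouvel, Féray, Goaoc and Koechlin~\cite[Theorem~4.1]{BFGK} (Theorem~\ref{thm:main}).
\item With no further analysis, we obtain a uniform estimate for the pseudo-triangulations of point sets in almost convex position (Corollary~\ref{cor:pseudo}).
\end{itemize}

\noindent
Apart from one auxiliary configuration in the proof of Lemma~\ref{lem:signed}, our point sets have \textbf{no three collinear points}.

\subsection{Context and related work}

\paragraph{A signed formula.}
Hurtado and Noy~\cite{HN} counted the triangulations of almost-convex polygons by inclusion--exclusion. For the double circle this gives an alternating sum of Catalan numbers, recorded in~\cite{SS} together with the upper bound $12^k$. Bacher and Mouton~\cite{BM} express such sums by applying a linear form to a product of polynomials, one for each side of the polygon, and we borrow this device. The obstacle to asymptotics is cancellation: the first term alone is $16^{k+o(k)}$, while the sum is $12^{k+o(k)}$.

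\paragraph{Analytic proofs.}
The proof in~\cite{BFGK} starts from a recursion for joins of chirotopes and turns it into a functional equation with a quartic kernel. It then continues two roots of the kernel analytically, computes singular expansions with computer algebra, and applies the transfer theorem.

Earlier, Asinowski, Krattenthaler and Mansour~\cite{AKM} had determined the asymptotic number of triangulations of a convex $k$-gon with $r-1$ extra points on each side. Their case $r=2$ is equivalent to the double circle. They convert the alternating sum into a contour integral, change variables, move the contour to a line through a saddle point, and estimate the resulting integral. (A real-variable version of this route applies Laplace's method to an integral representation of the Catalan numbers.)

\paragraph{Averaging.}
The argument closest to ours is due to Aichholzer, Orden, Santos and Speckmann~\cite[Corollary~3]{AOSS}. They show that the normalized number of (pseudo-)triangulations of a set in almost convex position is a convex combination of normalized Motzkin numbers. Bounding it by the smallest and the largest of these gives the order of magnitude $12^kk^{-3/2}$ for the double circle, but not the constant. The idea of replacing the signed sum by an average thus goes back to their work.

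\subsection{Our results}

\paragraph{An exact formula without signs.}
Let $w(s)$ be equal to $2^{-s}C_{s/2}$ for even $s$, and to $0$ for odd $s$. Toss $k-3$ fair coins and $k$ coins that show heads with probability $2/3$, all independently, and let $S_k$ be the number of heads. We prove that
\[
|\T(\DC_k)|=4^{k-3}\,3^k\;\E[w(S_k)].
\]
The key observation is that Touchard's identity~\cite{Touchard} removes all the cancellation from the Hurtado--Noy formula, in a single application of the binomial theorem.

\paragraph{The asymptotic estimate.}
The variable $S_k$ is concentrated around $7k/6$, and it is even with probability $1/2$ once $k\ge4$. Hence the exponential growth comes from the factor $4^{k-3}3^k$, the power $k^{-3/2}$ comes from~\eqref{eq:catalan}, and the constant depends on the coins only through the mean of $S_k$. There is no functional equation to solve and no integral to estimate.

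We reprove both the Hurtado--Noy formula and Touchard's identity. What we take for granted is that Catalan numbers count Dyck words and triangulations of convex polygons, the estimate~\eqref{eq:catalan}, Euler's formula and Hoeffding's inequality.

\section{Triangulations of the double circle}

This section contains the complete proof of the following result.

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
|\T(\DC_k)|\sim\frac{27\sqrt{21}}{49\sqrt\pi}\,12^{k-2}\,k^{-3/2}
=\frac{54}{7\sqrt\pi}\,\frac{\sqrt{21}\,(5-\sqrt{21})}{(7-\sqrt{21})^2}\,12^{k-2}\,k^{-3/2}.
\]
\end{theorem}

\noindent
The second expression is the one in~\cite{BFGK}. It equals the first because $(7-\sqrt{21})^2=14(5-\sqrt{21})$.

\subsection{From the double circle to a convex polygon}

By Euler's formula, every triangulation of $n$ points, $h$ of which are extreme, has $3n-h-3$ segments. A non-crossing set of segments is therefore a triangulation exactly when it has this size.

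\begin{lemma}[Hurtado and Noy]\label{lem:signed}
For $k\ge3$, we have
\[
|\T(\DC_k)|=\sum_{j=0}^k(-1)^j\binom kj C_{2k-2-j}.
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the convex $2k$-gon obtained by moving the midpoints slightly outward instead of inward. Call the $k$ segments $\p_i\p_{i+1}$ \emph{special}, and all other segments \emph{ordinary}. When the $\q_i$ are exactly at the midpoints, no ordinary segment contains a third point. Two ordinary segments without a common endpoint are then disjoint, or cross transversally in their interiors. Both situations persist under small motions, so ordinary segments have the same crossings in $\DC_k$ and in $G_k$.

Let $N$ be the number of non-crossing sets of $4k-3$ ordinary segments. In $\DC_k$, triangulations have $5k-3$ segments, and the $k$ special segments are hull edges and cross nothing. Hence $|\T(\DC_k)|=N$. In $G_k$, triangulations have $4k-3$ segments, so $N$ counts those with no special segment.

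The special segment $\p_i\p_{i+1}$ cuts the single vertex $\q_i$ off $G_k$. The triangulations of $G_k$ containing $j$ prescribed special segments thus correspond to those of a convex $(2k-j)$-gon, and there are $C_{2k-2-j}$ of them. Inclusion--exclusion gives the formula.
\end{proof}

\subsection{Removing the signs}

Given a word on the letters $U$ and $D$, the \emph{height} of a prefix is its number of $U$'s minus its number of $D$'s. A \emph{Dyck word} has all heights nonnegative and final height zero. The number of Dyck words of length $s$ is $2^sw(s)$, so in particular $0\le w(s)\le1$. Let $L$ be the linear form on $\mathbb R[z]$ defined by
\[
L(z^s)=w(s)\qquad(s\ge0).
\]
The next lemma is Touchard's identity. Its proof by pairing letters is classical; see e.g.~\cite{RSZ}.

\begin{lemma}[Touchard]\label{lem:touchard}
For $n\ge0$, we have $C_{n+1}=L\big((2+2z)^n\big)$.
\end{lemma}

\begin{proof}
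Each of the $C_{n+1}$ Dyck words of length $2n+2$ has the form $UB_1\cdots B_nD$, where the $B_i$ are blocks of two letters. In any word of this form, the height after each block is odd. The word is therefore a Dyck word if and only if these heights are at least $1$ and the last of them equals $1$. Since $UD$ and $DU$ do not change the height, this means that the blocks $UU$ and $DD$, read as single letters $U$ and $D$, form a Dyck word. Choosing the length $s$ of this shorter word, the positions of its letters, the word itself and the other $n-s$ blocks, we get
\[
C_{n+1}=\sum_{s=0}^n\binom ns\,2^sw(s)\,2^{n-s}=L\big((2+2z)^n\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coins}
For $k\ge3$, let $S_k$ be a sum of $2k-3$ independent Bernoulli variables, $k-3$ with parameter $1/2$ and $k$ with parameter $2/3$. Then
\[
|\T(\DC_k)|=4^{k-3}\,3^k\;\E[w(S_k)].
\]
\end{proposition}

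\begin{proof}
By Lemmas~\ref{lem:signed} and~\ref{lem:touchard} and the binomial theorem,
\[
|\T(\DC_k)|=L\Bigg(\sum_{j=0}^k(-1)^j\binom kj(2+2z)^{2k-3-j}\Bigg)
=L\Big((2+2z)^{k-3}(1+2z)^k\Big).
\]
The last polynomial is
\[
4^{k-3}3^k\Big(\frac{1+z}2\Big)^{k-3}\Big(\frac{1+2z}3\Big)^k
=4^{k-3}3^k\sum_{s}\PP(S_k=s)\,z^s,
\]
and $L$ replaces $z^s$ by $w(s)$.
\end{proof}

For instance, when $k=4$, the even part of $(2+2z)(1+2z)^4$ is $2+64z^2+96z^4$. We recover the known value $|\T(\DC_4)|=2+64/4+96/8=30$.

\subsection{Asymptotic number of triangulations}

In terms of $w$, the estimate~\eqref{eq:catalan} reads
\begin{equation}\label{eq:w}
w(s)\sim\sqrt{8/\pi}\;s^{-3/2}\qquad\text{as $s\to\infty$ through even values.}
\end{equation}
We combine it with Hoeffding's inequality~\cite{Hoeffding}: if $S$ is a sum of $n$ independent random variables with values in $[0,1]$, then $\PP(|S-\E S|\ge t)\le2\exp(-2t^2/n)$ for every $t>0$.

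\begin{lemma}\label{lem:average}
Let $S$ be a sum of $n$ independent Bernoulli variables with parameters $a_1,\dots,a_n$ in $[1/2,2/3]$, and let $\mu=\E S$. As $n\to\infty$, uniformly in the parameters,
\[
\E[w(S)]\sim\sqrt{2/\pi}\;\mu^{-3/2}.
\]
\end{lemma}

\begin{proof}
Note that $n/2\le\mu\le n$. The event $A=\{|S-\mu|<n^{2/3}\}$ fails with probability at most $2\exp(-2n^{1/3})=o(\mu^{-3/2})$. On $A$, we have $|S/\mu-1|\le2n^{-1/3}$. Since $0\le w\le1$ and $w$ vanishes at odd integers, \eqref{eq:w} gives
\[
\E[w(S)]=(1+o(1))\,\sqrt{8/\pi}\;\mu^{-3/2}\;\PP\big(A\cap\{S\text{ even}\}\big)+o(\mu^{-3/2}).
\]
The probability in this expression tends to $1/2$, because $\PP(A)\to1$ and
\[
\big|2\,\PP(S\text{ even})-1\big|=\big|\E[(-1)^S]\big|=\prod_{i=1}^n|1-2a_i|\le3^{-n}.\qedhere
\]
\end{proof}

The mean of $S_k$ is $(k-3)/2+2k/3\sim7k/6$. Proposition~\ref{prop:coins} and Lemma~\ref{lem:average} therefore yield
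\[
|\T(\DC_k)|\sim4^{k-3}\,3^k\,\sqrt{\frac2\pi}\,\Big(\frac{7k}6\Big)^{-3/2}
=\frac{27\sqrt{21}}{49\sqrt\pi}\,12^{k-2}\,k^{-3/2},
\]
which is Theorem~\ref{thm:main}.\qed

\section{About point sets in almost convex position}

We end with a by-product, for which we rely on recurrences from~\cite{AOSS}. A set in \emph{almost convex position} consists of the vertices of a convex $v$-gon, with $v\ge3$, and of interior points placed sufficiently close to distinct sides. A \emph{pseudo-triangulation} of it is a partition of its convex hull into simple polygons with exactly three convex angles each, whose vertex set is the given set. A vertex is \emph{pointed} if it has an incident angle larger than $\pi$.

Suppose that there are $j+\ell\le v$ interior points. Let $t(v,j,\ell)$ count the pseudo-triangulations in which $\ell$ prescribed interior points are pointed and the other $j$ are not; for $\ell=0$, these are the triangulations. We have $t(v,0,0)=C_{v-2}$ and, by~\cite[Lemma~2]{AOSS}, for $j+\ell<v$,
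\begin{align*}
t(v,j+1,\ell)&=t(v+1,j,\ell)-t(v,j,\ell),\\
t(v,j,\ell+1)&=2\,t(v+1,j,\ell)-t(v,j,\ell).
\end{align*}
After their Corollary~3, the authors of~\cite{AOSS} suggest that $t(v,j,\ell)$ has order $4^v3^j7^\ell(v+j+\ell)^{-3/2}$. A third kind of coin confirms this and supplies the constant.

\begin{corollary}\label{cor:pseudo}
As $v\to\infty$, uniformly over $j,\ell\ge0$ with $j+\ell\le v$,
\[
t(v,j,\ell)\sim\sqrt{\frac2\pi}\;4^{v-3}\,3^j\,7^\ell\,\Big(\frac v2+\frac{2j}3+\frac{4\ell}7\Big)^{-3/2}.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:touchard} and the two recurrences give, by induction on $j+\ell$,
\[
t(v,j,\ell)=L\Big((2+2z)^{v-3}(1+2z)^j(3+4z)^\ell\Big)=4^{v-3}\,3^j\,7^\ell\;\E[w(S)].
\]
Here $S$ is a sum of independent Bernoulli variables, $v-3$ with parameter $1/2$, $j$ with parameter $2/3$ and $\ell$ with parameter $4/7$. All three parameters lie in $[1/2,2/3]$, so Lemma~\ref{lem:average} applies.
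\end{proof}

\end{document}
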